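\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\N{\mathbb{N}}
\def\LL{\mathscr{L}}
\def\M{\mathscr{M}}
\def\NN{\mathscr{N}}
\def\T{\mathbf{T}}
\def\U{\mathbf{U}}
\def\V{\mathbf{V}}
\def\Z{\mathbf{Z}}
\def\FV{\mathrm{FV}}
\def\PA{\mathrm{PA}}
\def\LPA{\LL_{\mathrm{PA}}}
\def\epom{\epsilon_0\cdot\omega}
\newcommand{\ucl}[1]{\mathrm{ucl}(#1)}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\str}[1]{\mathrm{Str}(#1)}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case #1:}}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1:}}

\begin{document}

\title{Patterns of truth and code in self-referential theories}
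\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider r.e.\ theories of arithmetic with operators for provability in one another,
and prescribe which theories are to state the truth of which, and which are to state
Turing indices for which. We determine exactly which prescriptions can be met by true
theories over every background theory in a broad class. In particular, every theory
can state the truth of every theory, while stating indices for those below it in an
r.e.\ well-founded order. This strengthens a consistency theorem of Alexander. The
method also gives a proof, without ordinals, of Carlson's theorem on Reinhardt's
conjecture.
\end{abstract}

\section{Introduction}

A true r.e.\ theory with enough arithmetic cannot express both its own truth and its
own code (see Reinhardt \cite{reinhardt}). Here and below, things are expressed by
schemata, using an operator for provability. Carlson \cite{carlson2000} proved
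Reinhardt's conjecture that such a theory can express its truth together with the
existence of a code. Alexander \cite{alexandercode} showed that it can express a
particular code if it gives up expressing its truth.

In \cite{alexander}, Alexander extended these results to families
$(T_i)_{i\in\omega}$. Let $\prec$ be an r.e.\ well-founded partial order on $\omega$.
His \emph{first consistency result} gives true theories in which $T_i$ expresses the
code of every $T_j$, and the truth of $T_j$ for $j\prec i$. His \emph{second
consistency result}, the main theorem of that paper, gives true theories in which
$T_i$ expresses the code of $T_j$ for $j\prec i$, and the truth of $T_j$ for
$j\preceq i$. Each allows a class of background axioms about provability. The
backgrounds he exhibits for the second result are restricted in two ways. If
$i\prec j$, then $T_i$ gets only a weakened form of the closure of $T_j$ under modus
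ponens. And $T_i$ is told that $T_j$ proves its background axioms only if
$j\preceq i$. He asked how far these restrictions could be relaxed. He also showed
that both results hold for some ill-founded orders, but that well-foundedness is
necessary once a predicate and axioms for Kleene's $\mathcal O$ are present.

We prove the following.
\begin{enumerate}
\item In the second consistency result, $T_i$ can express the truth of $T_j$ for
\emph{all} $i,j$. Alternatively, it can express the code of $T_j$ for any r.e.\ set
of pairs with $i\not\preceq j$, and no other code can be added
(Corollary \ref{strengthened}).
\item Every background allowed in the second consistency result is still allowed, and
can be enlarged so as to remove both restrictions (Corollary \ref{blocks} and
Theorem \ref{stratifiable}). One cannot go on to allow every background of the first
consistency result (Lemma \ref{loeb}).
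\item An arbitrary r.e.\ pattern of truth and code requirements determines an r.e.\
relation $\ll$. The pattern can be realized by true theories over all our backgrounds
if and only if $\ll$ has no descending sequence of a certain kind, which we call a
\emph{definable descent} (Theorem \ref{main}). With $\mathcal O$ in the language, the
condition is that $\ll$ be well founded.
\item Each of Alexander's two results holds for an r.e.\ partial order $\prec$ if and
only if $\prec$ has no definable descent (Corollary \ref{exactorders}).
\end{enumerate}

The proofs in \cite{carlson2000} and \cite{alexander} attach ordinals to the operators
and use Carlson's analysis \cite{carlson1999} of $\Sigma_1$-elementarity. An
elementary argument was known for a single theory, at the price of dropping
introspection and weakening modus ponens \cite{alexanderfast}; see also
\cite{alexanderpedersen} on generic backgrounds. We use instead a general theorem on
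adding rules to a true theory. Its key definition is modelled on Gentzen's jump
construction \cite{gentzen} and Tait's computability predicates \cite{tait}.
Ordinal superscripts appear only in Subsection \ref{stratsection}, where we show that
our backgrounds include Alexander's.

The use of the Recursion Theorem to obtain codes, and the idea of quantifying over
backgrounds, are Alexander's. Our negative results belong with the theorems of
Pakhomov and Walsh \cite{pakhomovwalsh} and of \L e\l yk and Walsh \cite{lelykwalsh}
that exclude definable descending sequences in reflection hierarchies, by a method
going back to H.~Friedman. In the language of arithmetic, part 3 of Theorem \ref{main}
is a close relative of those theorems.

\section{Preliminaries}

Fix a first-order language $\LL$, consisting of the language $\LPA$ of Peano
arithmetic $\PA$ and finitely many (possibly no) further predicate symbols. Fix an
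$\LL$-structure $\NN$ expanding the standard model of arithmetic. We write
$\overline a$ for numerals, $\gn\phi$ for G\"odel numbers, $\phi(x|t)$ for
substitution, and $\ucl\phi$ for any universal closure of $\phi$. If $s$ assigns
numbers to variables, $\phi^s$ is the sentence obtained by putting
$\overline{s(x)}$ for each free variable $x$. We use a computable bijection
$\langle\cdot,\cdot,\cdot\rangle:\N^3\to\N$ and the usual list $W_n$ of r.e.\ sets.
Inside formulas, these are given by $\Sigma_1$ definitions.

\begin{definition}
(The base logic of \cite{carlson2000})
The language $\LL(\omega)$ extends $\LL$ by unary connectives $K_i$ ($i\in\omega$),
with $\FV(K_i\phi)=\FV(\phi)$. A structure for it is a first-order $\LL$-structure
together with a truth value for each $K_i\phi$ under each assignment $s$. This value
must
\begin{enumerate}
\item depend only on the restriction of $s$ to $\FV(\phi)$;
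\item be unchanged by renaming bound variables of $\phi$;
\item be the same for $K_i\phi(x|y)$ under $s$ as for $K_i\phi$ under $s(x|s(y))$,
whenever the variable $y$ is substitutable for $x$.
\end{enumerate}
Here $s(x|a)$ is $s$ with the value at $x$ changed to $a$. Satisfaction, validity and
entailment $\models$ are then defined as usual.
\end{definition}

This logic is compact and its valid formulas are r.e.\ \cite[\S2]{alexander}. The
operator $K_i$ is written $\T_i{\vDash}$ in \cite{alexander}.

\begin{definition}
A \emph{theory} is a set of sentences. A \emph{family} is a sequence
$\U=(U_i)_{i\in\omega}$ of $\LL(\omega)$-theories. We identify it with the set of its
\emph{entries} $(i,\sigma)$, $\sigma\in U_i$; this gives meaning to unions, inclusions
and recursive enumerability of families.
\begin{enumerate}
\item A theory is \emph{$K_i$-closed} if it contains $K_i\sigma$ whenever it contains
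$\sigma$. The family $\U$ is \emph{closed} if each $U_i$ is $K_i$-closed. It is
\emph{normal} if, in addition, each $U_i$ is deductively closed.
\item The \emph{intended structure} $\M_\U$ expands $\NN$ by letting
$\M_\U\models K_i\phi[s]$ if and only if $U_i\models\phi^s$.
\item We write $\M\models\U$ if $\M\models U_i$ for all $i$. We call $\U$ \emph{true}
if $\M_\U\models\U$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{schemas}
For $j\in\omega$ and $n\in\N$ we name the following $\LL(\omega)$-schemas.
\begin{itemize}
\item ($j$-Truth) $\ucl{K_j\phi\to\phi}$.
\item ($(j,n)$-Code) $\forall x(K_j\phi\leftrightarrow
\langle\overline{\gn\phi},\overline j,x\rangle\in W_{\overline n})$, for
$\FV(\phi)\subseteq\{x\}$.
\item ($j$-Deduction) $\ucl{K_j(\phi\to\psi)\to(K_j\phi\to K_j\psi)}$.
\item ($j$-Validity) $\ucl{K_j\phi}$, for valid $\phi$.
\item ($j$-Introspection) $\ucl{K_j\phi\to K_jK_j\phi}$.
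\item ($j$-SMT) $\ucl{\exists e\forall x(K_j\phi\leftrightarrow x\in W_e)}$, for
$e\notin\FV(\phi)$.
\item (Assigned Validity) $\phi^s$, for valid $\phi$ and any $s$.
\item (Arithmetic) The axioms of $\PA$, with induction for all
$\LL(\omega)$-formulas.
\end{itemize}
\end{definition}

\begin{definition}
The \emph{height} $|\phi|$ is $0$ for atomic $\phi$, and
\[
|\neg\phi|=|\forall x\phi|=|\phi|+1,\qquad
|\phi\to\psi|=\max(|\phi|,|\psi|)+1,\qquad
|K_j\phi|=\max(j,|\phi|)+1.
\]
Other connectives are abbreviations. The \emph{rank} of an entry $(j,\sigma)$ is
$\max(j,|\sigma|)$.
\end{definition}

\begin{lemma}
\label{basics}
\leavevmode
\begin{enumerate}
\item $\M_\U\models\phi[s]$ if and only if $\M_\U\models\phi^s$.
\item If normal families $\U,\V$ have the same entries of rank $<d$, then $\M_\U$ and
$\M_\V$ agree on formulas of height $\leq d$.
\item From $e$ one can compute an $\LL$-formula defining in $\NN$ the relation
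``$|\sigma|\leq e$ and $\M_\U\models\sigma$'' between sentences $\sigma$ and indices
of r.e.\ families $\U$.
\item If a $K_j$-closed theory contains $j$-Validity and $j$-Deduction, then its
deductive closure is $K_j$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 2 are inductions on formulas, using $|\phi^s|=|\phi|$. For 3, truth of
atomic sentences is definable because $\LL$ is finite, and truth of sentences
$K_j\sigma$ is r.e. By part 1, Tarski's clauses lead from a definition for $e$ to one
for $e+1$. For 4, if the theory entails $\sigma$, then
$\sigma_1\to(\cdots\to(\sigma_r\to\sigma))$ is valid for some of its members
$\sigma_u$. Apply $j$-Validity to this sentence, and then use $j$-Deduction and the
sentences $K_j\sigma_u$.
\end{proof}

\section{Patterns}

\begin{definition}
\label{patterndef}
A \emph{pattern} is a triple $P=(R,C,A)$ of r.e.\ binary relations on $\omega$, with
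$A$ reflexive. We write $R(i)=\{j:(i,j)\in R\}$, and so on. A family $\T$
\emph{realizes $P$ over a family $\T^0$, with code $n$}, if each $T_i$ is deductively
closed and contains
\begin{enumerate}
\item $T^0_i$;
\item $j$-Truth, for $j\in R(i)$;
\item $(j,n)$-Code, for $j\in C(i)$;
\item $K_j\sigma$, for $j\in A(i)$ and $\sigma\in T_j$.
\end{enumerate}
We write $\T(n)$ for the least such family. It is normal, and if $\T^0$ is r.e.\ then
it is r.e.\ uniformly in $n$.
\end{definition}

In \cite{alexander} one always has $A(i)=\{i\}$. A pattern may impose more than it
says. A theory that trusts $T_j$, and knows that $T_j$ proves each of its theorems,
inherits those theorems. If it also has a code for $T_j$, then it knows uniformly what
$T_j$ knows one instance at a time. The next definition records these effects.

\begin{definition}
A triple $(R',C',A')$ of binary relations on $\omega$ is \emph{saturated} if, for all
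$i,j$:
\begin{itemize}
\item[(S0)] $C'(i)\subseteq A'(i)$.
\item[(S1)] If $j\in R'(i)\cap A'(i)$, then $R'(j)\subseteq R'(i)$,
$C'(j)\subseteq C'(i)$ and $A'(j)\subseteq A'(i)$.
\item[(S2)] If $j\in R'(i)\cap C'(i)$, then $A'(j)\subseteq C'(i)$.
\end{itemize}
For a pattern $P$, let $(R^+,C^+,A^+)$ be the least saturated triple containing $P$
componentwise, and put
\[
j\ll i\iff j\in R^+(i)\cap C^+(i).
\]
\end{definition}

All these relations are r.e., and $\ll$ is transitive by (S0) and (S1). Descending
sequences below are infinite and may repeat terms, so $i\ll i$ gives a constant one.
Let $\iota(\langle a,b,c\rangle)=a$.

\begin{definition}
A \emph{definable descent} of a relation $\sqsubset$ on $\omega$ is a sequence of
numbers $c_0,c_1,\ldots$ such that
\begin{enumerate}
\item $\iota(c_{t+1})\sqsubset\iota(c_t)$ for all $t$;
\item there is a partial computable function $c\mapsto\delta_c$, whose values are
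$\LL$-formulas in the variable $x$, such that for every $t$, $c_{t+1}$ is the unique
number satisfying $\delta_{c_t}$ in $\NN$.
\end{enumerate}
\end{definition}

Thus each step is definable, but the complexity of its definition may depend on the
outcome of the previous step. A descending sequence $f$ definable in $\NN$ gives a
definable descent $c_t=\langle f(t),t,0\rangle$. A definable descent gives a
descending sequence computable from the complete theory of $\NN$.

Our main theorem refers to the class of \emph{tame} backgrounds, which is defined in
Section \ref{tamesection}.

\begin{theorem}
\label{main}
(The Classification Theorem) Let $P$ be a pattern.
\begin{enumerate}
\item If $\ll$ has no definable descent, then for every tame $\T^0$ there is an $n$
such that $\T(n)$ is true.
\item If $\ll$ has a definable descent, then there is an r.e.\ $\LL$-theory $\Gamma$,
true in $\NN$, such that no true family realizes $P$, with any code, over the constant
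family $(\Gamma)_{i\in\omega}$. This constant family is tame.
\item If $\ll$ has a descending sequence definable in $\NN$, then in 2 one can take
$\Gamma=\PA$.
\end{enumerate}
\end{theorem}

Part 1 is proved in Section \ref{consistencysection}, and parts 2 and 3 in
Section \ref{conversesection}.

\section{Bootstrapping}

\subsection{Motivation for Bootstrapping}

Consider a single theory $U$ with a single operator $K$. If $U$ is true, then the
Truth schema holds in $\M_U$. If $\sigma\in U$, then $K\sigma$ holds in $\M_U$. We
would like to close $U$ under such observations. The difficulty is that enlarging $U$
changes $\M_U$.

By Lemma \ref{basics}, however, the truth of a sentence of height $d$ depends only on
the theorems of height $<d$. So if we know that the theorems of height $<d$ of the
final theory are true, we may verify a theorem of height $d$ in any other theory with
the same theorems of height $<d$. To build such auxiliary theories we need an induction
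hypothesis about rules of inference, and not only about sets of sentences. We will
call a system of rules good at one level if it preserves the reliable ways of passing
to that level from the one below.

\subsection{Bootstrapping in Detail}

No logic is used in this subsection. Let $X$ be a computable set with a computable
rank function into $\N$, and let $X_d$ be the set of elements of rank $<d$. Let $\tau$
map subsets of $X$ to subsets of $X$, and assume that for all $S,S'\subseteq X$ and
all $d$,
\begin{equation}
\tag{L}
S\cap X_d=S'\cap X_d\quad\Longrightarrow\quad
\tau(S)\cap X_{d+1}=\tau(S')\cap X_{d+1}.
\end{equation}
Think of $\tau(S)$ as what is true when $S$ is what is provable. We do not assume that
$\tau$ is monotone or effective. A \emph{state} is an r.e.\ set $S$ with
$S\subseteq\tau(S)$. By (L), an r.e.\ set $S$ is a state if and only if every
$S\cap X_d$ is a state.

\begin{definition}
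Let $I\subseteq I'$ be among the sets $X_0,X_1,\ldots,X$. An \emph{inference map} from
$I$ to $I'$ is a function from subsets of $I$ to subsets of $I'$ of the form
\[
G(S)=S\cup\{x: (Z,x)\in\mathcal G\mbox{ for some finite }Z\subseteq S\},
\]
where $\mathcal G$ is r.e. A \emph{calculus} on $I$ is an inference map $E$ from $I$
to $I$ with $E\circ E=E$. For such $G$ and $E$:
\begin{enumerate}
\item $S\subseteq I$ is \emph{$G$-closed} if $G(S)\cap I=S$. The calculus $G^\circ$ on
$I$ takes each set to its least $G$-closed superset, obtained by iterating
$S\mapsto G(S)\cap I$.
\item If $I'=I$, then $E\vee G=(E\circ G)^\circ$. Its closed sets are those closed
under both $E$ and $G$.
\item If $X_d\subseteq I$, then $G|d$ is the inference map $S\mapsto G(S)\cap X_d$ on
$X_d$. It is a calculus if $G$ is.
\item $G$ is \emph{justified by} $E$ if $G(S)\subseteq\tau(S)$ for every $E$-closed
state $S\subseteq I$.
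\end{enumerate}
\end{definition}

Inference maps are monotone, preserve increasing unions, take r.e.\ sets to r.e.\
sets, and are closed under composition. Inclusions and unions of maps are understood
pointwise. A \emph{chain} is an increasing, uniformly r.e.\ sequence.

\begin{definition}
By recursion on $d$ we define \emph{good} calculi on $X_d$ and \emph{reliable}
inference maps from $X_d$ to $X_{d+1}$.
\begin{enumerate}
\item The unique calculus on $X_0=\emptyset$ is good.
\item $Y$ is reliable if $Y^\circ$ is good and $Y$ is justified by $Y^\circ$.
\item A calculus $E$ on $X_{d+1}$ is good if $E\circ Y$ is reliable for every reliable
$Y$ from $X_d$ to $X_{d+1}$.
\end{enumerate}
A calculus $F$ on $X$ is \emph{good} if every $F|d$ is good.
\end{definition}

Identity calculi are good. We will often use the following consequence of (L):
\begin{equation}
\tag{$*$}
\mbox{if $Y$ is reliable and $S$ is a $Y$-closed state, then $Y(S)$ is a state.}
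\end{equation}

\begin{lemma}
\label{unions}
For every $d$:
\begin{enumerate}
\item The union of a chain of good calculi on $X_d$ is good.
\item The union of a chain of reliable maps from $X_d$ to $X_{d+1}$ is reliable.
\item If $E,E'$ are good calculi on $X_d$, so is $E\vee E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 3 are trivial for $d=0$. Assume 1 for $d$, and let $Y=\bigcup_rY_r$ be as
in 2. Then $Y^\circ=\bigcup_rY_r^\circ$ is good. A $Y$-closed state $S$ is
$Y_r$-closed for every $r$, so $Y(S)=\bigcup_rY_r(S)\subseteq\tau(S)$. This proves 2
for $d$.

Now assume 2 for $d$, and let $Y$ be reliable. Parts 1 and 3 for $d+1$ follow from
\[
\Bigl(\bigcup_rE_r\Bigr)\circ Y=\bigcup_r(E_r\circ Y),\qquad
(E\vee E')\circ Y=\bigcup_r(E\circ E')^r\circ Y.\qedhere
\]
\end{proof}

\begin{lemma}
\label{restriction}
If $E$ is a good calculus on $X_{d+1}$, then $E|d$ is good, and $E(S)$ is a state for
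every $(E|d)$-closed state $S\subseteq X_d$.
\end{lemma}

\begin{proof}
The map $Y(S)=S$ from $X_d$ to $X_{d+1}$ is reliable. Hence so is $E\circ Y$, and
$(E\circ Y)^\circ=E|d$. The second assertion is ($*$).
\end{proof}

\begin{lemma}
\label{justified}
For every $d$:
\begin{enumerate}
\item If $E$ is a good calculus on $X_d$, and $G$ is an inference map from $X_d$ to
$X_d$ justified by $E$, then $E\vee G$ is good.
\item If $Y\subseteq Y'$ are inference maps from $X_d$ to $X_{d+1}$, $Y$ is reliable,
and $Y'$ is justified by $Y^\circ$, then $Y'$ is reliable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is trivial for $d=0$. Assume 1 for $d$, and let $Y,Y'$ be as in 2. The map
$Y'|d$ is justified by $Y^\circ$. Every $Y'$-closed set is $Y$-closed, so
$(Y')^\circ=Y^\circ\vee(Y'|d)$. This calculus is good by 1, and it justifies $Y'$. This
proves 2 for $d$.

Assume 2 for $d$. Let $E,G$ be as in 1 for $d+1$, and let $Y$ be a reliable map from
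$X_d$ to $X_{d+1}$. Put
\[
Y_0=E\circ Y,\qquad Y_{r+1}=E\circ G\circ Y_r.
\]
The map $Y_0$ is reliable since $E$ is good. Suppose $Y_r$ is reliable, and let $S$ be
a $Y_r$-closed state. By ($*$), $Y_r(S)$ is a state. It is $E$-closed, and its
intersection with $X_d$ is $S$. Since $E$ justifies $G$, (L) gives
\[
G(Y_r(S))\subseteq\tau(Y_r(S))\cap X_{d+1}\subseteq\tau(S).
\]
By 2, $G\circ Y_r$ is reliable, and hence so is $Y_{r+1}$. By Lemma \ref{unions},
$(E\vee G)\circ Y=\bigcup_rY_r$ is reliable. This proves 1 for $d+1$.
\end{proof}

\begin{theorem}
\label{bootstrap}
(The Bootstrapping Theorem)
\begin{enumerate}
\item The identity on $X$ is good, and so is the union of any chain of good calculi on
$X$.
\item If $F$ is a good calculus on $X$, and $S\subseteq X_d$ is a state with
$F(S)\cap X_d=S$, then $F(S)$ is a state.
\item If $F$ is a good calculus on $X$, and $G$ is an inference map on $X$ justified
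by $F$, then $F\vee G$ is good.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{unions} to the restrictions.

(2) For $e\geq d$ let $S_e=F(S)\cap X_e$. Then $S_d=S$, each $S_e$ is $(F|e)$-closed,
and $S_{e+1}=(F|(e+1))(S_e)$. By Lemma \ref{restriction} and induction, every $S_e$ is
a state. Hence so is $F(S)$.

(3) Let $S\subseteq X_e$ be an $(F|e)$-closed state. By (2), $F(S)$ is an $F$-closed
state, so
\[
G(S)\cap X_e\subseteq G(F(S))\cap X_e\subseteq\tau(F(S))\cap X_e\subseteq\tau(S).
\]
Thus $F|e$ justifies $G|e$, and $E_e=(F|e)\vee(G|e)$ is good by
Lemma \ref{justified}. By Lemma \ref{restriction}, $E_e|d$ is good for all $e\geq d$.
These calculi form a chain. Their union is $(F\vee G)|d$, because a derivation using
$F$ and $G$ involves only finitely many elements and so takes place within some $X_e$.
Lemma \ref{unions} finishes the proof.
\end{proof}

\section{Tame Axioms}
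\label{tamesection}

We apply the previous section to finitely many members of a family at a time, holding
the others fixed.

Let $\U$ be a normal r.e.\ family and let $D\subseteq\omega$ be finite. The
\emph{setting $(\U,D)$} is the following. The set $X$ consists of all entries
$(k,\sigma)$ with $k\in D$, with their ranks. For $S\subseteq X$, let
$S_k=\{\sigma:(k,\sigma)\in S\}$, and let $S^*$ be the family $S\cup(\U\setminus X)$.
Expand $\NN$ by declaring $K_j\phi$ true under $s$ just when the $j$th member of $S^*$
contains $\phi^s$ up to renaming of bound variables. This is a structure of the base
logic. Let $\tau(S)$ consist of those $(k,\sigma)\in X$ for which $\sigma$ holds in it.

Property (L) follows by induction on formulas. When $S^*$ is normal, the structure
just defined is $\M_{S^*}$.

For an r.e.\ family $\V\subseteq\U$, let $B_\V$ be the calculus on $X$ whose closed
sets are the $S$ for which $S^*$ is normal and contains $\V$. It adds $\V\cap X$, and
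closes each $S_k$ under entailment and under $\sigma\mapsto K_k\sigma$.

\begin{definition}
An r.e.\ family $\V$ is \emph{tame} if, for every normal r.e.\ family
$\U\supseteq\V$,
\begin{enumerate}
\item $\M_\U\models\V$;
\item for every finite $D$, the calculus $B_\V$ is good in the setting $(\U,D)$.
\end{enumerate}
\end{definition}

\subsection{Tame Building Blocks}

The following lemma lets us recognize tame families without mentioning calculi.

\begin{lemma}
\label{tameclosure}
\leavevmode
\begin{enumerate}
\item The empty family is tame.
\item Suppose $\V$ is tame, $\V'\supseteq\V$ is r.e., and $\M_\U\models\V'$ for every
normal r.e.\ $\U\supseteq\V$. Then $\V'$ is tame.
\item The union of a chain of tame families is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
The first condition for tameness is immediate in each case. For the second, fix a
setting $(\U,D)$ with $\U$ containing the family in question, and use
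Theorem \ref{bootstrap}.

(1) Let $G$ add to each $S_k$ ($k\in D$) its logical consequences and the sentences
$K_k\sigma$ for $\sigma\in S_k$. If $S$ is a state, all these hold in the structure
defining $\tau(S)$. So the identity justifies $G$, and $B_\emptyset=G^\circ$ is good.

(2) Let $G(S)=S\cup(\V'\cap X)$. If $S$ is a $B_\V$-closed state, then $S^*$ is a
normal r.e.\ family containing $\V$, so $\M_{S^*}\models\V'$. Thus $B_\V$ justifies
$G$, and $B_{\V'}=B_\V\vee G$ is good.

(3) The calculus of the union is the union of the calculi.
\end{proof}

\begin{corollary}
\label{blocks}
Suppose $\V$ is tame. Then $\V\cup\V'$ is tame for every r.e.\ family $\V'$ whose
sentences are all of the following kinds, where $j$ is arbitrary.
\begin{enumerate}
\item Instances of $j$-Deduction, $j$-Introspection, $j$-SMT, Assigned Validity or
Arithmetic.
\item $\LL$-sentences true in $\NN$.
\item Instances of $j$-Validity, provided $V_j$ contains Assigned Validity.
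\item Sentences $K_j\sigma$ with $\sigma\in V_j$.
\end{enumerate}
Hence the following family $\V^\sharp$ is tame: the least family containing $\V$ such
that, for all $i$ and $j$, $V^\sharp_i$ contains the last six schemas of
Definition \ref{schemas} and contains $K_j\sigma$ for every $\sigma\in V^\sharp_j$.
\end{corollary}

\begin{proof}
Let $\U\supseteq\V$ be normal and r.e. We check that these sentences hold in $\M_\U$
(compare \cite[\S3.1]{alexander}). Deduction, Introspection and SMT hold because $U_j$
is, respectively, deductively closed, $K_j$-closed and r.e. Assigned Validity and the
induction axioms hold by Lemma \ref{basics}(1). Items 2--4 are immediate from the
definition of $\M_\U$. Now apply Lemma \ref{tameclosure}(2). To reach $\V^\sharp$, add
the sentences in 1, then those in 3, and then iterate 4 and take the union.
\end{proof}

The hypothesis of Lemma \ref{tameclosure}(2) concerns families containing $\V$. It
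would not be enough to consider those containing $\V'$. Indeed, the first consistency
result of \cite{alexander} allows every \emph{closed-r.e.-generic} background: every
r.e.\ $\T^0$ such that $\M_\U\models\T^0$ for all closed r.e.\ $\U\supseteq\T^0$. That
class is too large once a theory expresses its own truth, because it admits an
instance of L\"ob's axiom.

\begin{lemma}
\label{loeb}
There is a closed-r.e.-generic $\T^0$ such that every $K_0$-closed theory containing
$T^0_0$ and $0$-Truth is inconsistent.
\end{lemma}

\begin{proof}
Write $\bot$ for $0\neq0$. Let $T^0_0$ consist of Assigned Validity, $0$-Validity,
$0$-Deduction and the sentence $K_0\neg K_0\bot\to K_0\bot$, and let the other $T^0_i$
be empty. Let $U_0\supseteq T^0_0$ be $K_0$-closed. If $U_0\models\neg K_0\bot$, then
$U_0\models K_0\neg K_0\bot$ by Lemma \ref{basics}(4), so $U_0\models K_0\bot$, and so
$U_0\models\bot$. This proves the inconsistency assertion. It also shows that
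$K_0\neg K_0\bot\to K_0\bot$ holds in $\M_\U$ for every closed $\U\supseteq\T^0$. The
three schemas hold there as in Corollary \ref{blocks}.
\end{proof}

\subsection{Alexander's Backgrounds are Tame}
\label{stratsection}

The second consistency result of \cite{alexander} allows the backgrounds called
\emph{$\prec$-stratifiable-r.e.-generic}, and always adds Assigned Validity,
$k$-Validity and $k$-Deduction to the $k$th theory. We show that the resulting
families are tame. This is not used in the proof of Theorem \ref{main}. In this
subsection $\LL=\LPA$.

We recall what we need from \cite[\S\S5--7]{alexander}. Add operators $K_k^\alpha$ for
$\alpha<\epom$. The \emph{$k$-stratified} formulas are built from atomic formulas and
$\LL(\omega)$-formulas $K_j\psi$ with $j\neq k$, using connectives, quantifiers, and
the step from $\phi$ to $K_k^\alpha\phi$ when $\alpha$ exceeds all superscripts in
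$\phi$. Erasure of superscripts is written $\phi^-$. The set of members of a theory
$Z$ with all superscripts $<\alpha$ is written $Z\cap\alpha$.

Let $\leq_1$ be Carlson's recursive partial order on $\epom$ \cite{carlson1999}. A set
$Z$ of $k$-stratified sentences is \emph{$k$-unistratified} if it is closed under
applying, to all the superscripts of a sentence, a map preserving $<$ and $\leq_1$. It
is \emph{$k$-straticlosed} if it also contains all $k$-stratified sentences of the
following forms:
\begin{itemize}
\item[(a)] $\ucl{K_k^\alpha\phi}$ with $\phi$ valid, and
$\ucl{K_k^\alpha(\phi\to\psi)\to(K_k^\alpha\phi\to K_k^\alpha\psi)}$;
\item[(b)] $\ucl{K_k^\alpha\phi\leftrightarrow K_k^\beta\phi}$ with
$\alpha\leq_1\beta$;
\item[(c)] $K_k^\alpha\sigma$ with $\sigma\in Z$.
\end{itemize}
A sequence $\Z=(Z_k)$ is \emph{straticlosed} if each $Z_k$ is $k$-straticlosed. The
structure $\M_{\str\Z}$ expands $\NN$ by reading $K_k\phi$ under $s$ as
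$Z_k^-\models\phi^s$, and $K_k^\alpha\phi$ under $s$ as $Z_k\cap\alpha\models\phi^s$.
We use the following results of \cite{alexander}.
\begin{itemize}
\item[(F1)] If $Z\models\phi$, then $Z^-\models\phi^-$.
\item[(F2)] (Proof Stratification) If $Z$ is $k$-straticlosed and $Z^-$ entails the
$\LL(\omega)$-sentence $\sigma$, then $Z$ entails a $k$-stratified sentence whose
erasure is $\sigma$.
\item[(F3)] (Collapse Theorem) If $\Z$ is straticlosed, the sentences (b) hold in
$\M_{\str\Z}$.
\item[(F4)] Let $\T^0$ be $\prec$-stratifiable-r.e.-generic, and obtain $\T^1$ by
adding Assigned Validity, $k$-Validity and $k$-Deduction to each $T^0_k$. Then there
is an r.e.\ sequence $\V=(V_k)$ such that $V_k$ is $k$-unistratified and contains the
sentences (a), $V_k^-=T^1_k$, and $\M_{\str\Z}\models\V$ for every straticlosed r.e.\
$\Z\supseteq\V$.
\end{itemize}
Here (F4) comes from the definition of the class, used with the empty stratifier-set
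only, together with the building blocks for stratified deduction and validity in
\cite[\S7.1]{alexander}. It does not depend on $\prec$.

\begin{theorem}
\label{stratifiable}
Every family $\T^1$ as in (F4) is tame.
\end{theorem}

\begin{proof}
For an $\LL(\omega)$-theory $Q$, let $Q^{[k]}$ be the set of all $k$-stratified
sentences whose erasures lie in $Q$. It is $k$-unistratified and its erasure is $Q$.

Let $\U\supseteq\T^1$ be normal and r.e. Then $\Z=(U_k^{[k]})_k$ is straticlosed,
r.e., and contains $\V$. By (F1), a $k$-stratified sentence $\phi$ with superscripts
$<\alpha$ follows from $Z_k\cap\alpha$ if and only if $\phi^-\in U_k$. So, by
induction, a $k$-stratified formula holds in $\M_{\str\Z}$ if and only if its erasure
holds in $\M_\U$. By (F4), $\M_\U\models\T^1$.

Now fix a setting $(\U,D)$ and put $B=B_{\T^1}$. We show by induction on $d$ that
$B|d$ is good. Assume this for $d$, and let $Y$ be a reliable map from $X_d$ to
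$X_{d+1}$. The map
\[
Y'(S)=Y(S)\cup(B|d)(S)
\]
is reliable: $(Y')^\circ=Y^\circ\vee(B|d)$ is good by Lemma \ref{unions}, and $Y'$
agrees with $Y$ on $Y'$-closed sets.

For $S\subseteq X_d$ and $k\in D$, let $Z_k(S)$ be generated from $V_k$, the sentences
(b), and $(Y(S)_k)^{[k]}$ by closing under (c). It is $k$-straticlosed. For
$\alpha\leq\epom$, let $Y_\alpha(S)$ consist of $Y'(S)$ and all entries
$(k,\phi^-)\in X_{d+1}$ such that $\phi$ is a $k$-stratified sentence with
superscripts $<\alpha$ and $Z_k(S)\cap\alpha\models\phi$. These are inference maps,
and they increase with $\alpha$.

\claim{1} $Y_{\epom}=(B|(d+1))\circ Y$.

The theory $Z_k(S)^-$ is $K_k$-closed, contains $T^1_k\cup Y(S)_k$, and is contained
in $B(Y(S))_k$. By Lemma \ref{basics}(4), its deductive closure is $B(Y(S))_k$. The
claim follows by (F1) and (F2), since also $Y'(S)\subseteq B(Y(S))$.

\claim{2} Every $Y_\alpha$ is reliable.

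We induct on $\alpha$. At a limit, compactness shows that $Y_\alpha$ is the union of
the $Y_\beta$ along a computable cofinal sequence, so Lemma \ref{unions} applies.
Otherwise let $\widetilde Y$ be $Y'$ if $\alpha=0$, and $Y_{\alpha-1}$ if $\alpha$ is
a successor. By Lemma \ref{justified}(2), it suffices to show that
$Y_\alpha(S)\subseteq\tau(S)$ for every $\widetilde Y$-closed state $S$. Such an $S$ is
$Y'$-closed, so $Y'(S)\subseteq\tau(S)$, and $S'=B(S)$ satisfies $S'\cap X_d=S$. Put
$\U'=(S')^*$. By (L), an entry of $X_{d+1}$ is in $\tau(S)$ just when its sentence
holds in $\M_{\U'}$.

Fix $k\in D$. Let $Z_k=Z_k(S)$, and let $Z_j=(U'_j)^{[j]}$ for $j\neq k$. This $\Z$ is
straticlosed, r.e., and contains $\V$. For $k$-stratified $\phi$ with superscripts
$<\alpha$ and $|\phi^-|\leq d$, we have
\begin{equation}
\label{transfer}
\M_{\str\Z}\models\phi[s]\iff\M_{\U'}\models\phi^-[s].
\end{equation}
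This is an induction on $\phi$. The case $K_j\psi$ holds because $Z_j^-=U'_j$. In the
case $K_k^\beta\psi$, the entry $y=(k,(\psi^s)^-)$ has rank $<d$, so the right side
says $y\in S$. If $y\in S$, then $\psi^s\in Z_k\cap\beta$. Conversely, if
$Z_k\cap\beta\models\psi^s$, then
$y\in Y_\beta(S)\cap X_d\subseteq\widetilde Y(S)\cap X_d=S$. The other cases are
immediate.

It follows that $\M_{\str\Z}\models Z_k\cap\alpha$. Indeed, $V_k$ holds by (F4), the
sentences (b) by (F3), and the sentences (c) by the definition of $\M_{\str\Z}$.
Members of $(Y(S)_k)^{[k]}\cap\alpha$ hold by \eqref{transfer}, as
$Y(S)\subseteq\tau(S)$. So every consequence of $Z_k\cap\alpha$ holds in
$\M_{\str\Z}$. Using \eqref{transfer} again, every entry $(k,\phi^-)$ in the definition
of $Y_\alpha(S)$ lies in $\tau(S)$. This proves Claim 2.

\medskip
By the two claims, $B|(d+1)$ is good.
\end{proof}

\section{The Consistency Result}
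\label{consistencysection}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Let $\T^0$ be tame. As in \cite{alexander}, use the Recursion Theorem to fix $n$ with
\[
W_n=\{\langle\gn\phi,j,a\rangle:\FV(\phi)\subseteq\{x\}
\mbox{ and }\phi(x|\overline a)\in T_j(n)\},
\]
and write $\T=\T(n)$. Then $(j,n)$-Code holds in $\M_\U$ whenever $U_j=T_j$. We assume
that $\T$ is not true and construct a definable descent of $\ll$.

We need three definitions.
\begin{itemize}
\item A family $\U$ is \emph{$i$-admissible} if it is normal and r.e., contains
$\T^0$, and has $U_j=T_j$ for all $j\in A^+(i)$.
\item $\U$ is \emph{$(i,m)$-sound} if $\M_\U\models\sigma$ for every entry
$(k,\sigma)\in\U$ of rank $<m$ with $k\in R^+(i)$.
\item A \emph{counterexample} is a number $\langle i,m,\gn\sigma\rangle$ such that
$\sigma\in T_i$, $|\sigma|\leq m$, and $\M_\U\not\models\sigma$ for some
$i$-admissible, $(i,m)$-sound $\U$. We call $m$ its \emph{level}.
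\end{itemize}
There is a counterexample. To see this, take an entry $(i,\sigma)\in\T$ of least rank
$m$ such that $\M_\T\not\models\sigma$, and take $\U=\T$.

Given a counterexample $c=\langle i,m,\gn\sigma\rangle$, we can effectively find a
derivation
\[
(k_1,\sigma_1),\ldots,(k_r,\sigma_r)=(i,\sigma)
\]
in which each entry is supplied by one of clauses 1--3 of Definition \ref{patterndef},
comes from an earlier entry by clause 4, or is entailed by earlier entries with the
same first coordinate. Let $e=e(c)$ be the least number exceeding $m$ and the ranks of
all these entries. The main step is the following assertion:
\begin{quote}
($\dagger$) There is a counterexample $c'$ of level $\leq e$ with $\iota(c')\ll i$.
\end{quote}
Suppose ($\dagger$) fails, and let $\U$ witness that $c$ is a counterexample. Work in
the setting $(\U,D)$, where
\[
D=\{k<e:k\in R^+(i)\setminus C^+(i)\},
\]
and let $B=B_{\T^0}$. The set $D$ is finite, and we do not need to compute it from $c$.

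\claim{1} If $S$ is a $B$-closed state, then $S^*$ is $(i,e)$-sound.

The family $S^*$ is normal and r.e., and contains $\T^0$. It agrees with $\T$ at every
index in $C^+(i)$, since $C^+(i)\subseteq A^+(i)\setminus D$. By (S2), it is therefore
$k$-admissible for every $k\ll i$.

We show by induction on $m'\leq e$ that $S^*$ is $(i,m')$-sound. This is trivial for
$m'=0$. Assume it for some $m'<e$, and let $(k,\rho)\in S^*$ have rank $m'$, with
$k\in R^+(i)$. If $k\in D$, then $\M_{S^*}\models\rho$ because $S$ is a state.
Otherwise, since $k\leq m'<e$, we have $k\in C^+(i)$. So $k\ll i$ and $\rho\in T_k$.
By (S0) and (S1), $R^+(k)\subseteq R^+(i)$, so $S^*$ is $(k,m')$-sound. As ($\dagger$)
fails, $\langle k,m',\gn\rho\rangle$ is not a counterexample. Hence
$\M_{S^*}\models\rho$, and Claim 1 is proved.

\medskip
Let $J=\{i\}\cup(R^+(i)\cap A^+(i))$. Then $J\subseteq A^+(i)$, and by (S1), every
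$k\in J$ satisfies
\begin{equation}
\label{inherit}
R(k)\subseteq R^+(i),\qquad C(k)\subseteq C^+(i),\qquad A(k)\subseteq A^+(i).
\end{equation}
Let $F_0=B$ and $F_u=F_{u-1}\vee G_u$ for $1\leq u\leq r$, where
$G_u(S)=S\cup\{(k_u,\sigma_u)\}$ if $k_u\in D\cap J$, and $G_u$ is the identity
otherwise.

\claim{2} If $k_u\in J$ and $S$ is an $F_{u-1}$-closed state, then
$\M_{S^*}\models\sigma_u$.

We induct on $u$, using \eqref{inherit}.

\case{1} $\sigma_u\in T^0_{k_u}$. Use the first condition in the definition of
tameness.

\case{2} $\sigma_u$ is $\ucl{K_j\phi\to\phi}$ with $j\in R^+(i)$. If
$\M_{S^*}\models K_j\phi[s]$, then $(j,\phi^s)$ is an entry of $S^*$ of rank $<e$. By
Claim 1 and Lemma \ref{basics}(1), $\M_{S^*}\models\phi[s]$.

\case{3} $\sigma_u$ is an instance of $(j,n)$-Code with $j\in C^+(i)$. It holds because
the $j$th member of $S^*$ is $T_j$.

\case{4} $\sigma_u$ is $K_j\sigma_v$, where $v<u$ and $j=k_v\in A^+(i)$. If $j\notin D$,
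the $j$th member of $S^*$ is $U_j=T_j$, which contains $\sigma_v$. If $j\in D$, then
$j\in J$, and $(j,\sigma_v)\in S$ because $S$ is $G_v$-closed.

\case{5} $\sigma_u$ is entailed by earlier $\sigma_v$ with $k_v=k_u$. Use the induction
hypothesis.

\medskip
By Claim 2, $F_{u-1}$ justifies $G_u$ for each $u$. Since $B$ is good by tameness,
Theorem \ref{bootstrap}(3) shows that $F=F_r$ is good.

The set $\U\cap X$ is $F$-closed, because $\U$ is normal, contains $\T^0$, and agrees
with $\T$ on $J$. Let $S_0=\U\cap X_m$ and $S=F(S_0)$. Then
$S_0\subseteq S\subseteq\U$, so $S\cap X_m=S_0$. Also $S_0$ is a state, by (L) and the
$(i,m)$-soundness of $\U$. By Theorem \ref{bootstrap}(2), $S$ is a state, so Claim 2
gives $\M_{S^*}\models\sigma$. But $S^*$ and $\U$ have the same entries of rank $<m$,
and $|\sigma|\leq m$. By Lemma \ref{basics}(2), $\M_\U\models\sigma$. This
contradiction proves ($\dagger$).

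Finally, $i$-admissibility is an arithmetical property of $i$ and an index of $\U$. By
Lemma \ref{basics}(3), the set of counterexamples of level $\leq e$ is therefore
defined in $\NN$ by a formula computable from $e$. So from $c$ we can compute a formula
$\delta_c(x)$ saying that $x$ is the least counterexample of level $\leq e(c)$ with
$\iota(x)\ll\iota(c)$. Starting from any counterexample and applying ($\dagger$)
repeatedly, we obtain a definable descent of $\ll$.
\end{proof}

\begin{corollary}
\label{strengthened}
Let $\prec$ be an r.e.\ strict partial order on $\omega$ with no definable descent,
for example a well-founded one. Let $\T^0$ be tame, and let $P=(R,C,A)$ be a pattern
contained componentwise in either of the following triples:
\begin{enumerate}
\item $R'(i)=\omega$, \quad $C'(i)=\{j:j\prec i\}$, \quad $A'(i)=\{j:j\preceq i\}$;
\item $R'(i)=\{j:j\preceq i\}$, \quad $C'(i)=\{j:i\not\preceq j\}$, \quad
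$A'(i)=\{j:i\not\prec j\}$.
\end{enumerate}
Then $\T(n)$ is true for some $n$.
\end{corollary}

\begin{proof}
By transitivity of $\prec$, both triples are saturated. In both,
$R'(i)\cap C'(i)=\{j:j\prec i\}$. So $j\ll i$ implies $j\prec i$, and
Theorem \ref{main}(1) applies.
\end{proof}

Alexander's second consistency result is the case $R(i)=\{j:j\preceq i\}$,
$C(i)=\{j:j\prec i\}$, $A(i)=\{i\}$, over a background $\T^1$ as in
Theorem \ref{stratifiable}. Indeed, by Lemma \ref{basics}(4), our $\T(n)$ is then the
deductive closure of his. We may now enlarge that pattern in either of the two ways
above, and at the same time replace $\T^1$ by $(\T^1)^\sharp$. The set of codes in the
second triple is optimal. If we add some $j\succeq i$ to $C(i)$ in his pattern, then
(S0) and (S1) give $j\ll j$, and Theorem \ref{main}(3) applies.

With a single operator, $C=\emptyset$, and the background $\emptyset^\sharp$, the same
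proof gives Carlson's theorem \cite{carlson2000}, in the form that includes Assigned
Validity. Subsection \ref{stratsection} is not needed for this.

\section{Ill-Foundation and the Converse}
\label{conversesection}

We first show that saturation only records what a true family is already committed to.

\begin{definition}
Let $\sqsubset$ be an r.e.\ relation on $\omega$. A family $\T$ \emph{reflects along}
$\sqsubset$ if there is an $n$ with the following property. From any $j\sqsubset i$ and
any $\LL$-formula $\phi$ with $\FV(\phi)\subseteq\{x\}$, one can compute $p,l$ such that
\begin{itemize}
\item[(R1)] $T_j\models\phi(x|\overline a)$ implies $\langle p,l,a\rangle\in W_n$, for
all $a$;
\item[(R2)] $T_i\models\forall x(\langle\overline p,\overline l,x\rangle\in
W_{\overline n}\to\phi)$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{reflects}
If a true family $\T$ realizes $P$ with code $n$, and each $T_i$ contains $\PA$, then
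$\T$ reflects along $\ll$.
\end{lemma}

\begin{proof}
We prove the following by induction on the generation of $R^+,C^+,A^+$ by (S0)--(S2).
\begin{itemize}
\item[(r)] If $j\in R^+(i)$, then $T_i$ contains $j$-Truth.
\item[(a)] If $j\in A^+(i)$ and $\sigma\in T_j$, then $K_j\sigma\in T_i$.
\item[(c)] If $j\in C^+(i)$, there are a number $l$ and a finite string $\kappa$ of
operators such that, for every $\LL(\omega)$-formula $\phi$ with
$\FV(\phi)\subseteq\{x\}$, the numbers $p=\gn{\kappa\phi}$ and $l$ satisfy (R1) and
\[
T_i\models\forall x(\langle\overline p,\overline l,x\rangle\in W_{\overline n}\to K_j\phi).
\]
\end{itemize}
For pairs in $R$ and $A$ there is nothing to prove. For $j\in C(i)$, take $l=j$ and
$\kappa$ empty; (R1) holds because $(j,n)$-Code holds in $\M_\T$.

For (S0), apply (c) to a sentence $\sigma\in T_j$. Then $\langle p,l,0\rangle\in W_n$,
and $\PA$ proves this, so $K_j\sigma\in T_i$. For (S1), (r) and (a) give
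$T_j\subseteq T_i$, so all three properties pass from $j$ to $i$. For (S2), let
$k\in A^+(j)$, and let $l,\kappa$ witness (c) for $i,j$. Then $l$ and $\kappa K_k$
witness (c) for $i,k$. This is because $\phi(x|\overline a)\in T_k$ implies
$K_k\phi(x|\overline a)\in T_j$, while $T_i$ contains
$\forall x(K_jK_k\phi\to K_k\phi)$.

Given $j\ll i$, we can search for a generation of the fact $j\in C^+(i)$, and so
compute $l$ and $\kappa$. Then (c) and (r) give (R1) and (R2).
\end{proof}

The next lemma is a diagonal argument in the style of L\"ob's theorem. Its hypothesis
says that each true $\theta_h$ provably leads to another one lower down.

\begin{lemma}
\label{diagonal}
Suppose $\T$ is true and reflects along $\sqsubset$, and each $T_i$ contains $\PA$. Let
$H\subseteq\N$ be r.e. Suppose that from $h\in H$ one can compute indices
$j_h\sqsubset i_h$, an $\LL$-sentence $\theta_h$ and an $\LL$-formula $\psi_h(x)$.
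Suppose there are an $\LL$-formula $\eta(y,x)$ and an $\LL$-sentence $\gamma$ true in
$\NN$ such that, for all $h\in H$,
\begin{enumerate}
\item if $\NN\models\eta(\overline h,\overline a)$, then some $h'\in H$ has
$i_{h'}=j_h$ and $\theta_{h'}\equiv\psi_h(\overline a)$;
\item $T_{i_h}\models\gamma\wedge\theta_h\to
\exists x(\psi_h(x)\wedge\eta(\overline h,x))$.
\end{enumerate}
Then every $\theta_h$ is false in $\NN$.
\end{lemma}

\begin{proof}
Let $Q(\gn\mu,h,p,l)$ be a $\Sigma_1$ formula saying that $\mu$ is an $\LL$-sentence,
$h\in H$, and $p,l$ are the numbers computed for $j_h\sqsubset i_h$ and the formula
$\mu\to\neg\psi_h(x)$. By the diagonal lemma, there is an $\LL$-sentence $\lambda$
such that $\PA$ proves
\[
\lambda\leftrightarrow\Bigl(\gamma\wedge\forall y\,\forall u\,\forall v\,\forall x\,
\bigl(Q(\overline{\gn\lambda},y,u,v)\wedge\eta(y,x)\to
\langle u,v,x\rangle\in W_{\overline n}\bigr)\Bigr).
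\]

\claim{1} $T_{i_h}\models\lambda\to\neg\theta_h$ for every $h\in H$.

Take $p,l$ such that $Q(\gn\lambda,h,p,l)$ holds; then $\PA$ proves it. Argue in
$T_{i_h}$, assuming $\lambda$ and $\theta_h$. By hypothesis 2, some $x$ satisfies
$\psi_h(x)$ and $\eta(\overline h,x)$. By $\lambda$, we have
$\langle\overline p,\overline l,x\rangle\in W_{\overline n}$. By (R2),
$\lambda\to\neg\psi_h(x)$, a contradiction.

\claim{2} $\NN\models\lambda$.

Suppose $Q(\gn\lambda,h,p,l)$ and $\eta(h,a)$ hold in $\NN$. Claim 1, applied to the
$h'$ of hypothesis 1, gives $T_{j_h}\models\lambda\to\neg\psi_h(\overline a)$. By (R1),
$\langle p,l,a\rangle\in W_n$. As $\gamma$ is true, this proves Claim 2.

\medskip
Since $\T$ is true, the two claims give $\NN\models\neg\theta_h$.
\end{proof}

\begin{theorem}
\label{obstruction}
Let $\sqsubset$ be an r.e.\ relation with a definable descent. There is an r.e.\
$\LL$-theory $\Gamma\supseteq\PA$, true in $\NN$, such that no true family whose members
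all contain $\Gamma$ reflects along $\sqsubset$. If $\sqsubset$ has a descending
sequence definable in $\NN$, one can take $\Gamma=\PA$.
\end{theorem}

\begin{proof}
In each case we give data for Lemma \ref{diagonal} in which some $\theta_h$ is true.

Let $(c_t)$ be a definable descent, with formulas $\delta_c$. Let $H$ be the set of
codes of sequences $h=(b_0,\ldots,b_t)$ such that $t\geq1$, $b_0=c_0$, every
$\delta_{b_u}$ is defined, and $\iota(b_{u+1})\sqsubset\iota(b_u)$ for $u<t$. Put
$i_h=\iota(b_{t-1})$, $j_h=\iota(b_t)$, and
\[
\theta_h\equiv\delta_{b_0}(\overline{b_1})\wedge\cdots\wedge
\delta_{b_{t-1}}(\overline{b_t}),\qquad
\psi_h(x)\equiv\theta_h\wedge\delta_{b_t}(x),
\]
with conjunctions associated to the left. Let $\eta(y,x)$ say that appending $x$ to $y$
gives a member of $H$, and let $\gamma$ be $0=0$. Let $\Gamma$ consist of $\PA$ and the
sentences
\[
\theta_h\to\exists x(\psi_h(x)\wedge\eta(\overline h,x))\qquad(h\in H).
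\]
The sentence $\theta_h$ is true exactly when $h$ is an initial segment of $(c_t)$. So
$\Gamma$ is true, and so is $\theta_{(c_0,c_1)}$. Hypotheses 1 and 2 of the lemma hold
by construction.

Now let $f$ be a definable descending sequence, and let $\Phi(t,i,j)$ define
``$f(t)=i$ and $f(t+1)=j$''. Let $H=\{\langle t,i,j\rangle:j\sqsubset i\}$. For
$h=\langle t,i,j\rangle\in H$, put $i_h=i$, $j_h=j$,
$\theta_h\equiv\Phi(\overline t,\overline i,\overline j)$ and
$\psi_h(x)\equiv\Phi(\overline{t+1},\overline j,x)$. Take
\begin{align*}
\eta(y,x)&\equiv\exists t\,\exists i\,\exists j\,
(y=\langle t,i,j\rangle\wedge x\sqsubset j),\\
\gamma&\equiv\forall t\,\forall i\,\forall j\,
\bigl(\Phi(t,i,j)\to\exists x(\Phi(t+1,j,x)\wedge x\sqsubset j)\bigr).
\end{align*}
Hypothesis 1 holds with $h'=\langle t+1,j,a\rangle$, and hypothesis 2 needs only $\PA$.
Both $\gamma$ and $\theta_{\langle0,f(0),f(1)\rangle}$ are true.
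\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 2 and 3]
Combine Lemma \ref{reflects} with Theorem \ref{obstruction}. The constant family
$(\Gamma)_{i\in\omega}$ is tame by Lemma \ref{tameclosure}(1) and
Corollary \ref{blocks}.
\end{proof}

In two cases the criterion simplifies, and applies to each background separately.

\begin{corollary}
Let $P=(R,C,A)$ be a pattern, and let $\T^0$ be a tame family whose members contain
$\PA$.
\begin{enumerate}
\item If $R$ is finite, then some $\T(n)$ is true if and only if there is no $i$ with
$i\ll i$.
\item If Kleene's $\mathcal O$ is definable in $\NN$, then some $\T(n)$ is true if and
only if $\ll$ is well founded.
\end{enumerate}
\end{corollary}

\begin{proof}
We use parts 1 and 3 of Theorem \ref{main}. In (1), $R^+$ is contained in the
transitive closure of $R$. So $\ll$ is finite and transitive, and either it is well
founded or it has a constant descending sequence. In (2), the set of indices that begin
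a descending sequence is $\Sigma^1_1$, and hence definable from the $\Pi^1_1$-complete
set $\mathcal O$. If it is nonempty, then always passing to the least $\ll$-predecessor
within it gives a descending sequence definable in $\NN$.
\end{proof}

Alexander \cite[\S9]{alexander} showed, by a complexity argument, that each of his
consistency results holds for some ill-founded order. We can now say for which.

\begin{corollary}
\label{exactorders}
Let $\LL=\LPA$, and let $\prec$ be an r.e.\ strict partial order on $\omega$. The
following are equivalent.
\begin{enumerate}
\item $\prec$ has no definable descent.
\item For every closed-r.e.-generic $\T^0$ there is an $n$ for which the following
family is true: the least closed $\T$ such that $T_i$ contains $T^0_i$, $(j,n)$-Code
for all $j$, and $j$-Truth for $j\prec i$.
\item For every $\prec$-stratifiable-r.e.-generic $\T^0$ there is an $n$ for which the
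following family is true: the least closed $\T$ such that $T_i$ contains $T^0_i$,
Assigned Validity, $i$-Validity, $i$-Deduction, $(j,n)$-Code for $j\prec i$, and
$j$-Truth for $j\preceq i$.
\end{enumerate}
\end{corollary}

\begin{proof}
A true family as in 2 or 3 reflects along $\prec$, with $p=\gn\phi$ and $l=j$. An r.e.\
family of true operator-free sentences holds in every expansion of $\NN$, so it is
generic in both senses. Thus each of 2 and 3 implies 1, by Theorem \ref{obstruction}.
That 1 implies 3 follows from Theorem \ref{stratifiable} and
Corollary \ref{strengthened}.

To see that 1 implies 2, choose $n$ by the Recursion Theorem so that the Code axioms
hold in $\M_\T$. The background holds by genericity, and the axioms added by closure
hold by the definition of $\M_\T$. So only Truth axioms can fail. Suppose $T_i$ entails
a sentence $\sigma$ false in $\M_\T$. We can effectively find finitely many axioms of
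$T_i$ entailing $\sigma$, and a bound $e$ on their heights. One of them is a false Truth
axiom, so for some $j\prec i$, $T_j$ entails a false sentence $\rho$ of height
$\leq e$. By Lemma \ref{basics}(3), the least such $\langle j,\gn\rho,0\rangle$ is
defined by a formula computable from $\langle i,\gn\sigma,0\rangle$. Iterating gives a
definable descent.
\end{proof}

In particular, both results hold whenever $\prec$ has no descending sequence computable
from $0^{(\omega)}$. An example is Harrison's recursive linear order, which is ill
founded but has no hyperarithmetical descending sequence \cite{harrison}. Both fail
whenever $\prec$ has an arithmetical descending sequence.

The equivalence in Theorem \ref{main} quantifies over backgrounds, as Alexander's
theorems do. For one fixed background over $\LPA$, such as $\emptyset^\sharp$, we have
not decided what happens when $\ll$ has a definable descent but no arithmetical
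descending sequence.

\begin{thebibliography}{99}

\bibitem{alexandercode}
S.~A. Alexander. A machine that knows its own code.
\emph{Studia Logica} 102 (2014), 567--576.

\bibitem{alexanderfast}
S.~A. Alexander. Fast-collapsing theories.
\emph{Studia Logica} 103 (2015), 53--73.

\bibitem{alexander}
S.~A. Alexander. Self-referential theories.
\emph{Journal of Symbolic Logic} 85 (2020), 1687--1716. arXiv:2008.11535.

\bibitem{alexanderpedersen}
S.~A. Alexander and A.~P. Pedersen. Strengthening consistency results in modal logic.
\emph{Proceedings of TARK 2023}. arXiv:2307.05053.

\bibitem{carlson1999}
T.~J. Carlson. Ordinal arithmetic and $\Sigma_1$-elementarity.
\emph{Archive for Mathematical Logic} 38 (1999), 449--460.

\bibitem{carlson2000}
T.~J. Carlson. Knowledge, machines, and the consistency of Reinhardt's strong
mechanistic thesis. \emph{Annals of Pure and Applied Logic} 105 (2000), 51--82.

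\bibitem{gentzen}
G. Gentzen. Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten
Induktion in der reinen Zahlentheorie.
\emph{Mathematische Annalen} 119 (1943), 140--161.

\bibitem{harrison}
J. Harrison. Recursive pseudo-well-orderings.
\emph{Transactions of the American Mathematical Society} 131 (1968), 526--543.

\bibitem{lelykwalsh}
M. \L e\l yk and J. Walsh. Descending sequences in reflection hierarchies.
arXiv:2512.05263 (2025).

\bibitem{pakhomovwalsh}
F. Pakhomov and J. Walsh. Reflection ranks and ordinal analysis.
\emph{Journal of Symbolic Logic} 86 (2021), 1350--1384.

\bibitem{reinhardt}
W.~N. Reinhardt. Absolute versions of incompleteness theorems.
\emph{No\^us} 19 (1985), 317--346.

\bibitem{tait}
W.~W. Tait. Intensional interpretations of functionals of finite type I.
\emph{Journal of Symbolic Logic} 32 (1967), 198--212.

\end{thebibliography}

\end{document}
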